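\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Retrieving Large-Variable Exponents at Optimal Rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Three methods are constructed for finding the exponent of a power law at infinity from $k$ terms of a possibly divergent expansion at zero. None of them uses the values of the correction-to-scaling exponents. Depending on the analytic structure at infinity, their errors are proved to decrease as a power of $k$, as $\exp(-ck^{\gamma/2})$, and as $\exp(-ck^{\gamma})$, with an explicit $\gamma$. Under the same hypotheses, no method can improve these rates, apart from the constants. For the zero-dimensional anharmonic model, the errors of the diff-log Pad\'e, even-order factor, and even-order self-similar Borel approximants are found exactly. They decrease only as $k^{-1/2}$ or $k^{-1}$. For this model and for the quartic oscillator, the third method gives both the exponent and the amplitude with error $O(\exp(-k^{2/3-\epsilon}))$ for any $\epsilon>0$. For the oscillator, this improves on the rate $\exp(-ck^{1/3})$ of order-dependent mapping, which needs the exponents as input.
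\end{abstract}

\noindent{\bf keywords}: asymptotic expansions; large-variable exponents; corrections to scaling; optimal error bounds; anharmonic oscillator

\section{Introduction}

Perturbation theory describes a physical quantity at weak coupling, while the property of interest is often its scaling at strong coupling. Let a positive function obey the law
\be\label{law}
f(x)\simeq Bx^\beta\qquad(x\to\infty)\;,
\ee
and let the available data be the truncated expansion
\be\label{series}
f_k(x)=\sum_{n=0}^k a_nx^n\qquad(a_0=1,\quad x\to0)\;.
\ee
How accurately do these coefficients determine $\beta$, and which procedure attains that accuracy?

Yukalov and Gluzman \cite{YG} compared diff-log Pad\'e summation \cite{Baker} with several methods based on self-similar factor approximants \cite{GYS}. Self-similar Borel summation was the most accurate in most of their examples. Their evidence consists of apparent numerical convergence and agreement between methods, without error bounds. That approach was developed further in Refs.~\cite{GY23,YY24}.

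More is known when the exponents are given beforehand. Order-dependent mapping \cite{SZ}, which for the quartic oscillator is equivalent to variational perturbation theory, builds in both $\beta=1/3$ and the correction exponent $2/3$. Guida, Konishi, and Suzuki \cite{GKS} proved its convergence up to infinite coupling. The error of the amplitude behaves as $\exp(-ck^{1/3})$ \cite{GKS,KJ,ZJ}. Versions that estimate the correction exponent from the series \cite{SZ,ZJ,Kleinert} rest on heuristic convergence arguments. Costin and Dunne \cite{CD} found the optimal reconstruction from a truncated convergent series at interior points of a known Riemann surface. In the present problem the series may diverge, and the target is a branch point of unknown type.

The aim of this paper is to find the optimal rates for this problem. Suppose that the remainders of the series grow at most as $(n!)^\kappa$, up to a geometric factor, in a sector of opening $\pi p$ at the origin, where $p>\kappa\ge0$. Put
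\be
\gamma=1-\frac{\kappa}{p}\;.
\ee
For the classes defined in Section~\ref{classes}, the smallest possible worst-case error in $\beta$ is as follows.

(i) It is of order $k^{-\omega(p-\kappa)}$ if the correction to (\ref{law}) is $O(|x|^{-\omega})$ in a sector of the same opening.

(ii) It is $\exp[-\Theta(k^{\gamma/2})]$ if this estimate holds for all values of $\arg x$. This covers convergent large-variable expansions with arbitrarily many unknown exponents.

(iii) It is $\exp[-\Theta(k^{\gamma})]$ if the correction is a convergent series in one unknown power of $1/x$.

Section~\ref{methods} constructs the methods, and Section~\ref{lower} proves the lower bounds. Sections~\ref{zero} and~\ref{osc} treat the two basic test problems of Ref.~\cite{YG}.

Several ingredients are classical. The integral (\ref{T}) below is a formula of Carleman type \cite{Aizenberg}. For finite coupling and $\kappa=1$, the power $k^{1-1/p}$ already occurs in the heuristic analysis of Ref.~\cite{ZJ}. A reciprocal logarithm was used to resolve branch points of unspecified type in Ref.~\cite{NT}. Proving lower bounds by exhibiting two functions with the same data is standard in optimal recovery \cite{MR}. To our knowledge, the rates (i)--(iii) for an unknown exponent, the methods attaining them, and the resulting rate for the oscillator are new.

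\section{Retrieving Exponents with Error Bounds}\label{methods}

\subsection{Classes of Functions}\label{classes}

We work with the running exponent and its truncated expansion,
\be
h(x)=\frac{xf'(x)}{f(x)}\;,\qquad h_k(x)=\sum_{n=1}^k b_nx^n\;,\qquad h_0=0\;.
\ee
Because $na_n=\sum_{j=1}^n b_ja_{n-j}$, knowing $a_1,\ldots,a_k$ is the same as knowing $b_1,\ldots,b_k$. The function is recovered from $\ln f(x)=\int_0^xh(t)\,dt/t$.

The variable $x$ lies on the Riemann surface of the logarithm. Besides $\kappa$ and $p$, fix $M,K,\omega>0$ and $R>1$. Put $\theta=\pi p/2$ and fix $0<\delta\le\min(\theta,\pi/\omega)$. Let $\Omega$ be the union of
$$
\Omega_0=\{|x|<1/R,\ |\arg x|<\theta\}\;,\qquad \Omega_1=\{|\arg x|<\delta\}\;,
$$
and a region $\Omega_\infty$ specified below. Since $\delta$ can be arbitrarily small, singularities at intermediate $|x|$ may lie close to the positive axis.

At order $k$, we assume that $h$ is holomorphic in $\Omega$, real for $x>0$, and satisfies
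\begin{align}
|h(x)|&\le M &&(x\in\Omega)\;,\label{H1}\\
|h(x)-h_{n-1}(x)|&\le M(Kn^\kappa|x|)^n &&(x\in\Omega_0,\ 1\le n\le k+1)\;,\label{H2}\\
|h(x)-\beta|&\le M|x|^{-\omega} &&(x\in\Omega_\infty)\;.\label{H3}
\end{align}
These conditions imply (\ref{law}) and $|\beta|\le M$. There are three nested classes.

{\it Class I}: $\Omega_\infty=\{|x|>R,\ |\arg x|<\theta\}$.

{\it Class II}: $\Omega_\infty=\{|x|>R\}$, with no restriction on $\arg x$. For suitable $R$ and $M$, condition (\ref{H3}) holds there whenever $f=Bx^\beta(1+\sum_jA_jx^{-\omega_j})$ converges absolutely at large $x$, with real $\omega_j\ge\omega$.

{\it Class III}: the functions of class II for which, with some unknown $\nu\ge\omega$,
\be\label{H4}
h(x)=\beta+\sum_{j=1}^\infty c_jx^{-j\nu}\qquad(|x|>R)\;.
\ee

Below, $C$, $c$, and $L_0$ denote positive numbers that depend only on the constants of the class. They do not depend on $f$, on $k$, or on the control parameter $L\ge L_0$. The threshold $L_0$ is increased finitely many times in the course of the argument. We write
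$$
N=k+1\;,\qquad\Lambda=N^\gamma\;.
$$

\subsection{Change of Variable}

Put $\eta=(\ln L)^{-1/2}$ and $q=p-\eta$. For $\re z>0$, define $x(z)$ by
\be\label{map}
\ln x(z)=S(z)\equiv-\eta\ln z-q\ln\Big(1+\frac zL\Big)+q\,\Phi\Big(\frac1{Lz}\Big)\;,
\ee
with principal logarithms on the right. Here $\Phi(y)=\ln(1+y)$ for class I, and $\Phi(y)=y$ for classes II and III. We first show that $x(z)$ stays in $\Omega$. Take $L_0$ so large that
$$
L\ge e\;,\qquad\eta\le\frac\delta\pi\;,\qquad\frac{2p}{\sqrt L}<\frac\delta2\;,\qquad\frac12\sqrt{\ln L}>p+\ln R\;.
$$
In particular, $p/2\le q<p$. For $\re y>0$, both choices of $\Phi$ obey $\re\Phi(y)\ge0$ and $|\Phi(y)|\le|y|$. Hence
\begin{align*}
\re S&\ge\tfrac12\sqrt{\ln L}-p>\ln R &&(|z|<L^{-1/2})\;,\\
|\im S|&\le\tfrac12\pi\eta+2pL^{-1/2}<\delta &&(L^{-1/2}\le|z|\le L^{1/2})\;,\\
\re S&\le-\tfrac12\sqrt{\ln L}+p<-\ln R &&(|z|>L^{1/2})\;.
\end{align*}

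To bound the angle in the outer ranges, it suffices by symmetry to take $\im z\ge0$. Then
$$
-\im S=\eta\arg z+q\psi\;,\qquad\psi=\arg(L+z)-\im\Phi\Big(\frac1{Lz}\Big)\ge0\;,
$$
so that $|\im S|<\theta$ whenever $\psi\le\pi/2$. For $\Phi(y)=\ln(1+y)$ this holds everywhere, since
$$
\psi=\arg z+\arg(L+z)-\arg(L^{-1}+z)\le\arg z\;.
$$
For $\Phi(y)=y$ it holds when $|z|\ge1$, since
$$
-\im\frac1{Lz}\le\frac1{L|z|}\le\frac{L}{L+|z|}\le\cos\arg(L+z)\le\frac\pi2-\arg(L+z)\;.
$$
The three ranges of $|z|$ are therefore mapped into $\Omega_\infty$, $\Omega_1$, and $\Omega_0$, respectively. Thus $h(x(z))$ is holomorphic and bounded by $M$ in the whole half-plane $\re z>0$.

Definition (\ref{map}) also gives
\begin{align}
|x(z)|&\le(eL/|z|)^p &&(|z|\ge1)\;,\label{x1}\\
|x(z)|&\ge(2L|z|)^{-p} &&(|z|\le1,\ \text{class I})\;,\label{x2}\\
|x(z)|&\ge2^{-p}\exp\Big(\frac p{2L}\re\frac1z\Big) &&(|z|\le1,\ \text{classes II, III})\;.\label{x3}
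\end{align}
Introduce the scales
\be
\rho=L^2N^{\kappa/p}\;,\qquad\sigma=\frac N\rho=\frac\Lambda{L^2}\;,
\ee
and require $K(e/L_0)^p\le e^{-2}$. On the line $\re z=\rho$, inequality (\ref{x1}) yields $KN^\kappa|x(z)|\le e^{-2}$, while $|e^{\sigma z}|=e^N$. By (\ref{H2}),
\be\label{trunc}
\big|h(x(z))-h_k(x(z))\big|\,|e^{\sigma z}|\le Me^{-N}\qquad(\re z=\rho)\;.
\ee
All three methods use the truncated series only on this line.

\subsection{Summation with a Power Kernel}

For class I, fix $\lambda>pω$, on which $C$ may also depend here, and define
\be\label{m1}
\beta_k^{\rm I}=\frac{\Gamma(\lambda+1)}{2\pi i\,\sigma^\lambda}\int_{\rho-i\infty}^{\rho+i\infty}h_k(x(z))\,\frac{e^{\sigma z}}{z^{\lambda+1}}\,dz\;.
\ee
By (\ref{trunc}), replacing $h_k$ with $h$ changes this expression by at most $Ce^{-N}(\sigma\rho)^{-\lambda}\le Ce^{-N}$. By Laplace inversion, replacing $h_k$ with the constant $\beta$ gives exactly $\beta$. It remains to estimate the integral of $h-\beta$.

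Throughout the half-plane,
$$
|h(x(z))-\beta|\le2M(2L|z|)^{p\omega}\;.
$$
This follows from (\ref{H3}) and (\ref{x2}) when $|z|<L^{-1/2}$, and from (\ref{H1}) otherwise. The integrand is $O(|z|^{-\lambda-1})$ in vertical strips, so the contour can be moved to $z=(1+it)/\sigma$. There the contribution is at most
$$
C\Big(\frac L\sigma\Big)^{p\omega}\int_{-\infty}^\infty|1+it|^{p\omega-\lambda-1}dt\;,
$$
and the last integral converges. Since $L/\sigma=L^3/\Lambda$ and $e^{-N}\le C\Lambda^{-p\omega}$, we have proved the following.

\begin{theorem}\label{t1}
In class I, for all $k\ge1$ and $L\ge L_0$,
$$
|\beta_k^{\rm I}-\beta|\le CL^{3p\omega}(k+1)^{-\omega(p-\kappa)}\;.
$$
\end{theorem}

\subsection{Reciprocal-Logarithm Summation}

In classes II and III, small $z$ is approximately proportional to $1/\ln x$, which brings exponentially large $x$ within reach. For a polynomial $P$ and a point $\zeta$ with $|\zeta|\le1$ and $\xi\equiv\re\zeta>0$, let
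\be\label{T}
T[P](\zeta)=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}P(x(z))\,\frac{(1+\zeta)\,e^{\sigma(z-\zeta)}}{(1+z)(z-\zeta)}\,dz\;.
\ee
On a line $\re z=r$, with $r>0$ and $r\ne\xi$, the Cauchy--Schwarz inequality gives
\be\label{CS}
\frac1{2\pi}\int\frac{|1+\zeta|\,|dz|}{|1+z|\,|z-\zeta|}\le\frac1{\sqrt{(1+r)|r-\xi|}}\;.
\ee
By (\ref{trunc}) and (\ref{CS}), replacing $h_k$ with $h$ in $T[h_k]$ costs at most $Me^{-N}$. After this replacement, move the contour to $\re z=\xi/2$. The pole contributes $h(x(\zeta))$, and the new integral is at most $M\sqrt{2/\xi}\,e^{-\sigma\xi/2}$. As $\sigma\xi/2\le N$,
\be\label{rec1}
\big|T[h_k](\zeta)-h(x(\zeta))\big|\le3M\xi^{-1/2}e^{-\sigma\xi/2}\;.
\ee

For the amplitude we shall need the same estimate for $\ln f$, whose truncated expansion is $\ell_k(x)=\sum_{n=1}^kb_nx^n/n$. Integrating (\ref{H2}) along a ray shows that $\ln f-\ell_k$ also satisfies (\ref{trunc}). Integrating $h$ with respect to $\ln x$ shows that, in $\Omega$, one has $|\ln f|\le C$ for $|x|\le R$ and $|\ln f|\le C(1+|\ln x|)$ for $|x|>R$. Moreover, $\re S\le p$ and $|\im S|<\theta$ for $|z|\ge1$, while $|S|\le C/|z|$ for $|z|\le1$. Hence $|\ln f(x(z))|\le C(1+1/|z|)$, and the same shift of the contour gives
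\be\label{rec2}
\big|T[\ell_k](\zeta)-\ln f(x(\zeta))\big|\le C\xi^{-3/2}e^{-\sigma\xi/2}\;.
\ee

The second method is
\be\label{m2}
\beta_k^{\rm II}=T[h_k](\zeta_*)\;,\qquad\zeta_*=\frac1{L\sqrt\Lambda}\;.
\ee
Like (\ref{m1}), it is a linear combination of $b_1,\ldots,b_k$ with weights independent of $f$. With $y=\sqrt\Lambda/L^3$, the right-hand side of (\ref{rec1}) at $\zeta_*$ equals $3ML^2\sqrt y\,e^{-y/2}\le CL^2e^{-y/4}$. From (\ref{H3}) and (\ref{x3}),
$$
|h(x(\zeta_*))-\beta|\le2^{p\omega}Me^{-p\omega\sqrt\Lambda/2}\le Ce^{-y/4}\;,
$$
provided that $2p\omega L_0^3\ge1$. Adding the two errors gives the result.

\begin{theorem}\label{t2}
In class II, for all $k\ge1$ and $L\ge L_0$,
$$
|\beta_k^{\rm II}-\beta|\le CL^2\exp\Big[-\frac{(k+1)^{\gamma/2}}{4L^3}\Big]\;.
$$
\end{theorem}

\subsection{Averaging around Infinity}

In class III there is no need to send $x$ to infinity. By (\ref{H4}), $h$ is periodic in $\arg x$ on a large circle, and its mean over a period is $\beta$. The period is unknown, and it cannot be recovered stably when the $c_j$ are small. We show that any approximate period serves equally well for the mean.

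Consider the points $x_t$ with $\ln x_t=L+it$, where $0\le t\le3L$, and take $L_0>\max(\ln R,2\pi/\omega)$. In the variable $v=q/(Lz)$, the equation $S(z)=L+it$ reads
$$
v+\eta\ln\frac{Lv}q-q\ln\Big(1+\frac q{L^2v}\Big)=L+it\;.
$$
In the disc $|v-L-it|\le L/2$ we have $\re v\ge L/2$ and $|v|\le4L$. The logarithmic terms there are $O(\ln L)$, so their sum is smaller than $L/2$ in modulus for large $L_0$. By Rouch\'e's theorem the disc contains exactly one root $v_t$, which is simple and continuous in $t$. For large $L_0$, the point $\zeta_t=q/(Lv_t)$ satisfies
$$
x(\zeta_t)=x_t\;,\qquad|\zeta_t|\le\frac{2p}{L^2}\le1\;,\qquad\re\zeta_t\ge\frac p{64L^2}\;.
$$
Put $H_k(t)=T[h_k](\zeta_t)$ and $G_k(t)=T[\ell_k](\zeta_t)$. By (\ref{rec1}) and (\ref{rec2}), these continuous functions differ from $h(x_t)$ and $\ln f(x_t)$, respectively, by at most
\be\label{eps}
\varepsilon=CL^3\exp\Big(-\frac{p\Lambda}{128L^4}\Big)\;.
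\ee

Let $\tau_k$ be any minimizer of the mismatch
\be
\Delta(\tau)=\max_{0\le t\le L}|H_k(t+\tau)-H_k(t)|\qquad(L\le\tau\le2L)\;.
\ee
The third method defines the exponent and the amplitude by
\be\label{m3}
\beta_k^{\rm III}=\frac1{\tau_k}\re\int_0^{\tau_k}H_k(t)\,dt\;,\qquad
\ln B_k=\frac1{\tau_k}\re\int_0^{\tau_k}G_k(t)\,dt-L\beta_k^{\rm III}\;.
\ee

To estimate the errors, put $d_j=c_je^{-j\nu L}$. Equation (\ref{H4}) gives the absolutely convergent series
$$
h(x_t)=\beta+\sum_{j\ge1}d_je^{-ij\nu t}\;,\qquad
\ln f(x_t)=\ln B+\beta(L+it)-\sum_{j\ge1}\frac{d_j}{j\nu}\,e^{-ij\nu t}\;.
$$
The period $2\pi/\nu$ is at most $L$, so one of its multiples lies in $[L,2L]$. At that multiple $\Delta\le2\varepsilon$. Therefore $\Delta(\tau_k)\le2\varepsilon$, and
$$
|h(x_{t+\tau_k})-h(x_t)|\le4\varepsilon\qquad(0\le t\le L)\;.
$$
This interval contains a full period, so Parseval's identity gives
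$$
\sum_{j\ge1}|d_j|^2\,|e^{-ij\nu\tau_k}-1|^2\le16\varepsilon^2\;.
$$
The same factors appear in the mean of $h$. Using the Cauchy--Schwarz inequality and $\nu\tau_k\ge2\pi$, we get
\be\label{mean}
\Big|\frac1{\tau_k}\int_0^{\tau_k}h(x_t)\,dt-\beta\Big|
\le\sum_{j\ge1}\frac{|d_j|\,|e^{-ij\nu\tau_k}-1|}{j\nu\tau_k}
\le\frac{4\varepsilon}{2\pi}\,\frac\pi{\sqrt6}<\varepsilon\;.
\ee
Thus $|\beta_k^{\rm III}-\beta|\le2\varepsilon$. In the oscillating part of $\ln f$, each term has the extra factor $1/(j\nu)\le L$, so the mean of that part is at most $L\varepsilon$ in modulus. Hence $|\ln(B_k/B)|\le\varepsilon+L\varepsilon+2L\varepsilon$. No lower bound on any $|c_j|$ has been used.

\begin{theorem}\label{t3}
In class III, for all $k\ge1$ and $L\ge L_0$, uniformly in the unknown $\nu\ge\omega$,
$$
|\beta_k^{\rm III}-\beta|+\Big|\ln\frac{B_k}B\Big|\le CL^4\exp\Big[-\frac{p\,(k+1)^\gamma}{128L^4}\Big]\;.
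$$
\end{theorem}

\noindent{\bf Remark.} A fixed $L\ge L_0$ gives the rates (i)--(iii) of the Introduction. If the constants of the class are unknown, one can set $L=\ln k$, which eventually exceeds $L_0$. Methods (\ref{m2}) and (\ref{m3}) then use only $a_1,\ldots,a_k$, $\kappa$, and $p$. For a function belonging to the respective class at all orders, with fixed constants, their errors are
\be\label{blind}
O\big(\exp(-ck^{\gamma/2}/\ln^3k)\big)\qquad\text{and}\qquad O\big(\exp(-ck^{\gamma}/\ln^4k)\big)\;.
\ee

\section{Limits of Attainable Accuracy}\label{lower}

In each class we construct a function $h$ with $b_1=\dots=b_k=0$ and with a limit $\beta_*>0$ at infinity. The function $-h$ belongs to the same class and has the same data. Any method must therefore err by at least $\beta_*$ on one of the two.

Let $m=\lceil p\rceil$. For a constant $r>0$, consider the polynomial
\be
Q(z)=\prod_{n=1}^N\Big(1+\frac z{rn^{\kappa/p}}\Big)^m=\sum_jQ_jz^j\;,\qquad
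\mu\equiv Q'(0)\le\frac{m\Lambda}{r\gamma}\;.
\ee
Its coefficients obey $0\le Q_j\le\mu^j/j!$. For $\re z\ge0$, every linear factor has modulus at least one. It follows that $|Q|\ge1$ and
\be\label{Q}
\Big|1-\frac1{Q(z)}\Big|\le\min(2,\mu|z|)\;,\qquad
\frac1{|Q(z)|}\le\Big(\frac{r^pn^\kappa}{|z|^p}\Big)^n\quad(1\le n\le N)\;.
\ee
The first estimate comes from telescoping the product. For the second, keep only the first $n$ factors, each to the power $p$.

For each class we choose a function $z(x)$, independent of $k$, holomorphic in $\Omega$ and real for $x>0$, such that
\be\label{z}
\re z(x)>0\quad(x\in\Omega)\;,\qquad|z(x)|\ge A^{-1}|x|^{-1/p}\quad(x\in\Omega_0)\;,
\ee
with a constant $A$. We then set $r=K^{1/p}/A$. By (\ref{Q}), any $h$ obeying
\be\label{flat}
|h(x)|\le\frac M{|Q(z(x))|}\qquad(x\in\Omega)
\ee
satisfies (\ref{H1}) and (\ref{H2}) with vanishing coefficients. Only the conditions at infinity remain to be checked.

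(i) In class I, take $z=x^{-1/p}$ and $l=\lceil p\omega\rceil$, and put
$$
h=\beta_*\Big[1-\Big(1-\frac1Q\Big)^l\,\Big]\;,\qquad\beta_*=2^{-l}M(1+\mu)^{-p\omega}\;.
$$
The binomial formula gives $|h|\le2^l\beta_*/|Q|$, hence (\ref{flat}). The first estimate in (\ref{Q}) gives $|h-\beta_*|\le2^l\beta_*(\mu|z|)^{p\omega}\le M|x|^{-\omega}$.

(ii) In class II, take $1/z=\ln(1+2x^{1/p})$. In the sector $|\arg x|<\theta$, the principal logarithm has a positive real part and modulus at most $2|x|^{1/p}$. It continues to all $|x|>1$ as $\ln2+p^{-1}\ln x+\ln(1+x^{-1/p}/2)$. In that region
\be\label{relog}
\re\frac1z=\ln|1+2x^{1/p}|\ge\frac1p\ln|x|\;.
\ee
So (\ref{z}) holds with $A=2$. Put $\alpha=p\omega$ and $W(t)=\sum_{j\ge1}Q_jt^{j-1}/(j-1)!$. Then $Q(z)=1+\int_0^\infty e^{-t/z}W(t)\,dt$. Cutting off this integral, define
$$
V(z)=1+\int_0^\alpha e^{-t/z}W(t)\,dt\;.
$$
For $\re z\ge0$ and $z\ne0$,
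$$
|V(z)|\le\sum_j\frac{Q_j\alpha^j}{j!}\le\sum_j\frac{(\alpha\mu)^j}{(j!)^2}\le e^{2\sqrt{\alpha\mu}}\equiv V_*\;.
$$
The discarded part is $Q-V=e^{-\alpha/z}Y(z)$, where $Y(z)=\int_0^\infty e^{-t/z}W(t+\alpha)\,dt$ is a polynomial of degree at most $\deg Q$. The rational function $Y/Q$ is therefore bounded in the right half-plane. On the imaginary axis, $|Y/Q|=|1-V/Q|\le2V_*$, and the maximum principle extends the bound on $Y/Q$ to the half-plane. Together with (\ref{relog}), this gives
$$
\Big|1-\frac VQ\Big|\le2V_*|e^{-\alpha/z}|\le2V_*|x|^{-\omega}\qquad(|x|>R)\;.
$$
Hence $h=\beta_*V/Q$, with $\beta_*=M/(2V_*)$, satisfies (\ref{flat}) and (\ref{H3}).

(iii) In class III, take $\nu=\max(\omega,1/p)$ and $y(x)=(1+x^{-\nu})^{1/(p\nu)}$. The principal power is holomorphic in $\Omega_\infty$, and also in $\Omega_1$ because $\nu\delta\le\pi$. It continues to $\Omega_0$ as $x^{-1/p}(1+x^\nu)^{1/(p\nu)}$. The difference $y-x^{-1/p}$ is $O(|x|^{\nu-1/p})$ in $\Omega_0$, and both terms are bounded in the rest of $\Omega$. So $|y-x^{-1/p}|\le D$ in $\Omega$, with a constant $D$.

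Put $z=y+D+2$. Since $\re x^{-1/p}\ge-1$ in $\Omega$, we have $\re z\ge1$, and (\ref{z}) holds with $A=2D+3$. The function
$$
h=\frac{MR^{-\nu}}{2Q(z)}
$$
satisfies (\ref{flat}). It is holomorphic in the variable $x^{-\nu}$ in the disc of radius $R^{-\nu}$, which gives (\ref{H4}) with
$$
\beta_*=\frac{MR^{-\nu}}{2Q(D+3)}\ge\frac12MR^{-\nu}e^{-(D+3)\mu}\;.
$$
The Schwarz lemma gives $|h-\beta_*|\le M|x|^{-\nu}$, hence (\ref{H3}).

Since $\mu\le C\Lambda$ in each case, we arrive at the converse of Theorems~\ref{t1}--\ref{t3}.

\begin{theorem}\label{t4}
For every $k\ge1$, any rule assigning an estimate of $\beta$ to $a_1,\ldots,a_k$ has a worst-case error of at least
$$
c\,(k+1)^{-\omega(p-\kappa)}\;,\qquad c\exp[-C(k+1)^{\gamma/2}]\;,\qquad c\exp[-C(k+1)^\gamma]
$$
in classes I, II, and III at order $k$, respectively. The rule may be nonlinear and may use all the constants of the class.
\end{theorem}

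\section{Zero-Dimensional Anharmonic Model}\label{zero}

\subsection{Verification of the Hypotheses}\label{crit}

For $\kappa>0$, the following conditions on $f$ itself place it in class III at all orders, with $\omega=\nu$ and with constants independent of $k$.

(a) The function is positive and analytic for $x>0$.

(b) For some $\theta'>\theta$, it is holomorphic and bounded at small $|x|$ in $|\arg x|<\theta'$.

(c) On some interval $0<x<x_0$, $|f-f_{n-1}|\le M'(K'n^\kappa x)^n$ for all $n\ge1$.

(d) At large $x$, $f=x^\beta F(x^{-\nu})$, where $F$ is analytic at zero and $F(0)\ne0$.

To see this, we use two known facts. First, if a bounded holomorphic function in an open sector obeys the Gevrey estimates (c) on one ray, it obeys them, with other constants, in every proper subsector \cite{FZ}. Second, functions with such estimates in all proper subsectors are closed under products and differentiation. They are also closed under taking reciprocals near the origin if the constant term is nonzero \cite{Balser}. This gives (\ref{H2}) for large $R$. Condition (d) gives (\ref{H3}) and (\ref{H4}) for large $R$. By (a), $f$ is holomorphic and has no zeros near the compact interval $[1/R,R]$, which gives (\ref{H1}) for small $\delta$.

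Now consider the partition function
\be\label{Z}
Z(g)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-\varphi^2-g\varphi^4}d\varphi
\simeq\sum_n\frac{(1/4)_n(3/4)_n}{n!}\,(-4g)^n\;,
\ee
where $(a)_n$ is the rising factorial. Condition (a) is evident. Rotating the contour through the angle $-\frac16\arg g$ gives $\varphi^2$ and $g\varphi^4$ the phases $\mp\frac13\arg g$. This proves (b) for any $\theta'<3\pi/2$. For $g>0$, each remainder is bounded by the first omitted term, which proves (c) with $\kappa=1$. Rescaling $\varphi$ by $g^{-1/4}$ proves (d) with $\beta=-1/4$ and $\nu=1/2$.

Thus any $p\in(1,3)$ is admissible. Given $\epsilon>0$, choose $p$ close enough to $3$ and $L=\ln k$. Then (\ref{blind}) yields
\be\label{Zrate}
\beta_k^{\rm II}+\frac14=O\big(e^{-k^{1/3-\epsilon}}\big)\;,\qquad
\beta_k^{\rm III}+\frac14=O\big(e^{-k^{2/3-\epsilon}}\big)\;.
\ee

\subsection{Exact Errors of Earlier Methods}

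A factor approximant of order $2n$ is a product $\prod_{j=1}^n(1+A_jg)^{s_j}$ that matches a given series through $g^{2n}$. Its running exponent $\sum_js_jA_jg/(1+A_jg)$ is a rational function of type $[n/n]$ that matches the running exponent of the series through $g^{2n}$. Such a rational function is unique, and the predicted exponent is its value at infinity. The diff-log Pad\'e method produces the same function at the order labelled $2n-1$ in Ref.~\cite{YG}. These two methods therefore coincide, as was observed there.

Self-similar Borel--Leroy summation applies this construction to $\sum_ja_jg^j/\Gamma(j+1+u)$, with $u=0$ giving Borel summation. Put $a=1/4$, $b=3/4$, $w=1+u>0$, and $y=4g$. For the series (\ref{Z}), the transform is proportional to ${}_2F_1(a,b;w;-y)$. Its running exponent is $-a+aJ(y)$, where
$$
J=\frac{{}_2F_1(a+1,b;w;-y)}{{}_2F_1(a,b;w;-y)}\;,\qquad
\frac1J=1+\frac{by}w\;\frac{{}_2F_1(a+1,b+1;w+1;-y)}{{}_2F_1(a+1,b;w;-y)}\;.
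$$
Gauss's continued fraction \cite{Wall} for the last ratio gives
$$
J=\cfrac1{1+\cfrac{e_1y}{1+\cfrac{e_2y}{1+\cdots}}}\;,
$$
with $e_1=b/w$ and, for $j\ge1$,
$$
e_{2j}=\frac{(a+j)(w-b+j-1)}{(w+2j-2)(w+2j-1)}\;,\qquad
e_{2j+1}=\frac{(b+j)(w-a+j-1)}{(w+2j-1)(w+2j)}\;.
$$
None of these vanishes if $w\ne a,b$. The fraction cut off at $e_{2n}$ has type $[n/n]$ and matches $J$ through $y^{2n}$, so it gives the required rational function.

If $X(y)$ has a finite limit $X_\infty$ as $y\to\infty$, then
$$
1+\frac{e_{2j-1}y}{1+e_{2j}y/X(y)}\;\to\;1+\frac{e_{2j-1}}{e_{2j}}\,X_\infty\;.
$$
Applying this for $j=n,\ldots,1$ shows that the truncated fraction tends to $1/(1+t_1+\dots+t_n)$, where
$$
t_j=\frac{e_1e_3\cdots e_{2j-1}}{e_2e_4\cdots e_{2j}}=\frac{(w+2j-1)(b)_j(w-a)_{j-1}}{(a+1)_j(w-b)_j}\;.
$$
The identity $(b+j)(w-a+j-1)-(a+j)(w-b+j-1)=(b-a)(w+2j-1)$ shows that
$$
t_j=\frac{U_j-U_{j-1}}{b-a}\;,\qquad U_j=\frac{(b)_{j+1}(w-a)_j}{(a+1)_j(w-b)_j}\;.
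$$
Since $U_0=b$, we get $1+t_1+\dots+t_n=(U_n-a)/(b-a)$. The untransformed series (\ref{Z}) is obtained, coefficient by coefficient, by replacing $y$ with $wy$ and letting $w\to\infty$. This proves the following.

\begin{theorem}\label{t5}
For the model (\ref{Z}), whenever the approximant of order $2n$ exists, its exponent is
\be\label{exact}
\beta_{2n}=-\frac14+\frac1{8U_n-2}\;.
\ee
For factor and diff-log Pad\'e approximants,
$$
U_n=\frac{(3/4)_{n+1}}{(5/4)_n}\sim\frac{\Gamma(5/4)}{\Gamma(3/4)}\,\sqrt n\;.
$$
For self-similar Borel--Leroy summation with fixed $u>-1$, $u\ne-1/4,-3/4$,
$$
U_n=\frac{(3/4)_{n+1}(u+3/4)_n}{(5/4)_n(u+1/4)_n}\sim\frac{\Gamma(5/4)\Gamma(u+1/4)}{\Gamma(3/4)\Gamma(u+3/4)}\,n\;.
$$
The errors are thus of exact order $k^{-1/2}$ and $k^{-1}$, respectively, where $k=2n$.
\end{theorem}

For example, (\ref{exact}) gives $\beta_4=-4/31$ for factor approximants, and $\beta_2=-6/29$ and $\beta_4=-58/257$ for Borel summation. These agree with the values $-0.1290$, $-0.2069$, and $-0.2257$ reported in Ref.~\cite{YG}. The two rates equal the class I rate with $\omega=1/2$ and $p=2$ or $p=3$. Both estimates (\ref{Zrate}) decrease faster than any power of $k$.

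At the excluded values $u=-1/4$ and $u=-3/4$, the transform is proportional to $(1+4g)^u$. The first gives the exact exponent, and the second a wrong one. This degeneracy is special to the model. So is the geometric convergence of order-dependent mapping with known exponents, which relies on $Z$ having no singularities at finite nonzero $g$ \cite{ZJ}. Estimates (\ref{Zrate}) use neither feature.

\section{Anharmonic Oscillators}\label{osc}

Let $E(g)$ be any fixed energy level of
\be
\hat H=-\frac12\frac{d^2}{d\varphi^2}+\frac12\varphi^2+g\varphi^{2s}\qquad(s=2,3,\ldots)\;.
\ee
Three properties were proved by Simon \cite{Simon} and are summarized in Section~1 of Ref.~\cite{GKS}. The level is positive and analytic for $g>0$. For every $\theta'<(s+1)\pi/2$, it is holomorphic at small $|g|$ in $|\arg g|<\theta'$, where the perturbation series is uniformly asymptotic to it. At large $g$, it equals $g^{1/(s+1)}$ times a convergent series in $g^{-2/(s+1)}$ with a positive constant term. In addition, Graffi, Grecchi, and Simon \cite{GGS} proved that for small $g>0$ the remainder after $n$ terms is at most $C_1C_2^n[(s-1)n]!\,g^n$, with constants independent of $n$.

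Hence $f=E(g)/E(0)$ satisfies conditions (a)--(d) of Section~\ref{crit}, with $\kappa=s-1$ and any $p\in(s-1,s+1)$. The positions of the level-crossing singularities are not needed. As $p\to s+1$, the number $\gamma$ tends to $2/(s+1)$, and (\ref{blind}) gives the following.

\begin{theorem}\label{t6}
Let $0<\epsilon<2/(s+1)$. Choose $p\in(s-1,s+1)$ so that $1-(s-1)/p>2/(s+1)-\epsilon$, and put $L=\ln k$. For every energy level, the exponent and amplitude obtained by (\ref{m3}) from the first $k$ orders of perturbation theory satisfy
$$
\Big|\beta_k^{\rm III}-\frac1{s+1}\Big|+\Big|\frac{B_k}B-1\Big|=O\Big(\exp\big(-k^{2/(s+1)-\epsilon}\big)\Big)\qquad(k\to\infty)\;.
$$
\end{theorem}

For the quartic oscillator the error is $O(\exp(-k^{2/3-\epsilon}))$. The best earlier rate at infinite coupling known to us is $\exp(-ck^{1/3})$ for the amplitude \cite{GKS,KJ,ZJ}, obtained with both strong-coupling exponents supplied. Method (\ref{m3}) nearly doubles the power of $k$ in the exponential. Its inputs are the perturbative coefficients and the numbers $\kappa$ and $p$, all of which describe weak coupling.

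\section{Discussion}

We have determined how fast the large-variable exponent can be retrieved from a small-variable expansion in three classes of functions. The conclusions are these.

(i) The attainable accuracy depends on the analytic structure at infinity. Control of the corrections in a sector permits only power-law convergence. A convergent large-variable expansion permits stretched-exponential convergence, even when all its exponents are unknown.

(ii) A single unknown correction exponent costs nothing in the power of $k$. The lower bound for class III uses one fixed $\nu$, while the upper bound is uniform in $\nu$.

(iii) On the zero-dimensional model, the methods of Ref.~\cite{YG} covered by Theorem~\ref{t5} converge only as powers of $k$. Methods (\ref{m2}) and (\ref{m3}) are more accurate at all sufficiently high orders.

(iv) Agreement between methods does not certify accuracy beyond the limits of Theorem~\ref{t4}. On the functions of Section~\ref{lower}, all methods that are exact for $f\equiv1$ return zero, and all are wrong by $\beta_*$.

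The results have limitations. The constants have not been optimized and the threshold $L_0$ is very large, so no advantage is claimed for the series of about ten terms emphasized in Ref.~\cite{YG}. The coefficients are assumed exact, and no numerical tests have been made. The lower bounds concern the worst case under hypotheses (\ref{H1})--(\ref{H3}), which place no condition on the expansion beyond the available order. Additional information about a particular function may allow faster convergence. Finally, we have not verified the hypotheses for the polymer chain, the Schwinger model, or the hard-disc fluid treated in Ref.~\cite{YG}.

\end{document}
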